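# Strategyproof committee elections cannot be approximately proportional

Claude

*Autonomous unpublished manuscript*

## Abstract

In an approval election with $n$ voters and $k$ seats, justified representation promises a representative to any $n/k$ voters who agree on a candidate. It is known to be incompatible with strategyproofness. We show that no constant or polylogarithmic relaxation of the quota $n/k$ restores compatibility.

For randomized rules, with no efficiency assumption, the quota must be multiplied by $\Omega(k^{1/8})$. For deterministic rules, under the axioms of Peters' impossibility theorem, the quota must exceed $n/3$, however large the committee is. A matching rule shows that $1/3$ is sharp. Under Pareto optimality the threshold is $n/2$, even with randomization. The lower bounds use only manipulations that delete candidates from a ballot.

## 1. Introduction

A committee satisfies *$\alpha$-justified representation* ($\alpha$-JR) if every group of at least $\alpha n/k$ voters with a commonly approved candidate contains a voter who approves a winner. The case $\alpha=1$ is justified representation [2]. Relaxing the quota is a standard way to approximate proportionality [4, 8, 9].

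Multiwinner approval voting (AV), which elects the $k$ most-approved candidates, is strategyproof. However, it protects only majorities, which corresponds to $\alpha>k/2$. We address the question this leaves open:

> Can a strategyproof rule satisfy $\alpha$-JR for a constant $\alpha$?

### Previous results

- Peters [11] excluded $\alpha=1$ for deterministic, weakly efficient rules, when $k\ge3$ divides $n$.
- Kluiving et al. [10] proved an analogue for irresolute Pareto-efficient rules. Delemazure et al. [5] proved one for anonymous party-approval rules.
- Ai and Tao [1] excluded $\alpha=1$ for randomized rules, with no efficiency assumption and with unfilled seats allowed.
- Sinay and Gonen [12] asked how much proportionality must be surrendered for strategic robustness. They gave $\alpha$-JR rules that resist safe free-riding by voters with limited information.

To my knowledge, no previous result excludes any constant $\alpha>1$.

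### New results

For large electorates, the bounds on $\alpha$ are as follows. Precise statements are in Section 2.

| Strategyproof rules | Previously excluded | Lower bound proved here | Attainable |
|---|---|---|---|
| Randomized | $\alpha=1$ | $\Omega(k^{1/8})$ | any $\alpha>k/2$ (AV) |
| Deterministic, weakly efficient | $\alpha=1$ | $k/3$ | any $\alpha>k/3$, with at most $3k/2$ candidates (new) |
| Randomized, ex post Pareto optimal | $\alpha=1$ | $k/2$ | any $\alpha>k/2$ (AV) |

### Method

Our setting resembles that of the study of belief merging by Everaere, Konieczny and Marquis [6]. There an agent reports a set $A$ of worlds, the operator returns a set $W$, and the agent's *probabilistic satisfaction index* is $|A\cap W|/|W|$. If $|W|=k$, this is the usual utility in a committee election, up to scale.

They single out *erosion*, which is reporting a subset of one's true set. For sum-of-distances operators and their two Boolean indices, they show that any profitable lie can be replaced by erosion to a single world [6, Theorem 11 and Corollary 12]. In committee elections, erosion is known as free-riding and is also the manipulation used in [11].

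We use erosion as an amplification device. If erosion never pays, a guarantee for singleton ballots propagates to larger ballots. We show that it propagates faster than linearly in the number of voters, until it demands more than $k$ seats.

## 2. Model and theorems

There are $n$ voters, a set $C$ of $m$ candidates, and $k$ seats, with $2\le k<m$. A ballot is a nonempty proper subset of $C$. Allowing the empty and full ballots affects none of the results.

A *rule* maps each profile $P$ of ballots to a distribution over committees of size at most $k$. It is *full* if the size is always $k$. For $A\subseteq C$, let
$$y_P(A)=\sum_{c\in A}y_P(c),\qquad y_P(c)=\Pr[c\text{ is not elected at }P].$$
A voter who approves $A$ wants to minimize $y_P(A)$.

**Incentives.** A rule is *strategyproof* if $y_P(A)\le y_{P'}(A)$ whenever $P'$ arises from $P$ by one voter replacing her ballot $A$. It is *erosion-proof* if this holds whenever the new ballot is a subset of $A$. A deterministic rule is *weakly erosion-proof* if no erosion gives the voter a strict superset of her approved winners. This last notion is Peters' axiom.

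**Representation.** Let $q$ be a positive integer.

- **JR$(q)$:** in no committee that the rule can return are there $q$ voters who approve a common candidate and approve no winner.
- **Rep$(q)$:** if at least $q$ voters submit $\{c\}$ and no other voter approves $c$, then $c$ is elected with probability one.

Thus $\alpha$-JR is JR$(\lceil\alpha n/k\rceil)$, and JR$(q)$ implies Rep$(q)$. Peters' proportionality axiom is Rep$(\lceil n/k\rceil)$ restricted to *party-list profiles*, in which any two ballots are equal or disjoint.

**Efficiency.** A rule is *weakly efficient* if it never elects an unapproved candidate when at least $k$ candidates are approved. A full rule is *ex post Pareto optimal* if it never returns a committee that is Pareto dominated by another committee of size $k$, where a voter's utility is her number of approved winners.

**Theorem A.** Every erosion-proof rule satisfying Rep$(q)$ has
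$$n/q<10^5k^{7/8}.$$
In particular, if $n\ge k$, every strategyproof rule satisfying $\alpha$-JR has $\alpha>10^{-5}k^{1/8}-1$.

**Theorem B.** Suppose a deterministic, full, weakly efficient, weakly erosion-proof rule satisfies Rep$(q)$ on party-list profiles. Then $q>n/3$. If $m=k+1$, weak efficiency is not needed.

**Theorem C.** If $m\le 3k/2$, there is a deterministic, anonymous, full, weakly efficient, strategyproof rule that satisfies JR$(q)$ for every $q>n/3$.

**Theorem D.** Every full, erosion-proof, ex post Pareto optimal rule satisfying Rep$(q)$ has $q\ge n/2$.

None of the lower bounds assumes anonymity or neutrality. Theorem B is Peters' theorem with $n/k$ replaced by $n/3$ and without the divisibility condition.

All the lower bounds use the following standard observation.

**Lemma 1.** Let the rule be erosion-proof, and let all voters of a group submit $A$ in $P$. Obtain $P'$ by replacing their ballots with subsets of $A$, which may differ between voters. Then $y_P(A)\le y_{P'}(A)$.

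*Proof.* Change the ballots one at a time. Each step is an erosion by a voter whose current ballot is $A$, so no step decreases $y(A)$. ∎

## 3. Randomized rules: proof of Theorem A

A group that wants a large set elected can divide it among $L$ subgroups. Disjoint shares give only linear growth. We use overlapping shares and let the subgroups erode one after another. Each keeps only the candidates that no remaining subgroup approves.

The shares are random, so the rule cannot tell which candidates were dropped. We choose their distribution so that the expected loss on the dropped candidates can be charged to the remaining subgroups.

### 3.1 The distribution of overlaps

Put
$$L=10^4,\qquad h=100,\qquad b=h-1,\qquad H=\sum_{t=1}^L\frac1{t+b},\qquad F=L^{2-h}H^{-h}.$$
Since $H\ge\ln 101>4.6>10^{0.66}$,
$$F<10^{-392}\cdot10^{-66}=10^{-458}.\tag{1}$$

The next distribution is that of one feature in the two-parameter Indian buffet process [7]. We verify the properties we need.

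**Lemma 2.** There is a random nonempty set $\sigma\subseteq[L]$ such that, for every $R\subseteq[L]$ of size $t\ge1$ and every $i\in R$,
$$\Pr[\sigma\cap R=\{i\}]=p_t:=\frac1{(t+b)H},\tag{2}$$
and, for every nonempty $S\subseteq R\setminus\{i\}$,
$$\Pr\big[i\in\sigma\ \big|\ \sigma\cap(R\setminus\{i\})=S\big]=\frac{|S|}{t+b}.\tag{3}$$

*Proof.* For $1\le s\le t$, define
$$w_t(s)=\frac{(s-1)!\,(t-s+b)!}{(t+b)!}.$$
Then $w_t(1)=1/(t+b)$. For $1\le s<t$, direct calculation gives
$$w_t(s)+w_t(s+1)=w_{t-1}(s),\qquad w_t(s+1)=\frac{s}{t+b}\,w_{t-1}(s).$$

By the first identity and induction on $t$,
$$\sum_{\emptyset\ne S\subseteq[t]}w_t(|S|)=\sum_{u=1}^t\frac1{u+b}.$$
Hence $\Pr[\sigma=S]=w_L(|S|)/H$ defines a distribution on the nonempty subsets of $[L]$.

Summing out the indices outside $R$ one at a time, again by the first identity, gives
$$\Pr[\sigma\cap R=S]=w_{|R|}(|S|)/H\qquad(\emptyset\ne S\subseteq R).$$
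This yields (2). Together with the second identity, it yields (3). ∎

### 3.2 Amplification

A *level-0 group* is a set of $hq$ voters with one designated candidate, its *anchor*. A *level-$j$ group* is a union of $L$ disjoint level-$(j-1)$ groups whose anchors are all distinct. A level-$j$ group $G$ thus has $hqL^j$ voters and a set $Z(G)$ of $L^j$ anchors. The anchors serve only to keep ballots nonempty.

Fix an erosion-proof rule satisfying Rep$(q)$.

**Lemma 3.** Let $G$ be a level-$j$ group and let $B\subseteq C\setminus Z(G)$. Suppose that in $P$ every member of $G$ submits $A=B\cup Z(G)$, and no other voter approves any member of $A$. Then
$$y_P(A)\le(h+1)F^j\binom{|B|}{h}.$$

*Proof.* We use induction on $j$.

**Base case.** If $|B|<h$, then $|A|\le h$. Split $G$ into $|A|$ parts of size at least $q$, and let each part erode to a different singleton in $A$. By Rep$(q)$, all of $A$ is then elected. Lemma 1 gives $y_P(A)=0$.

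If $|B|\ge h$, then $y_P(A)\le|B|+1\le(h+1)\binom{|B|}h$.

**Inductive step.** Write $G=G_1\cup\dots\cup G_L$, and put
$$Z_i=Z(G_i),\qquad M=(h+1)F^{j-1}\binom{|B|}h.$$
Draw independent copies $(\sigma_c)_{c\in B}$ of the random set of Lemma 2. Let
$$B_i=\{c\in B:i\in\sigma_c\},\qquad A_i=B_i\cup Z_i.$$

Let $\pi=(i_1,\dots,i_r)$ be a sequence of distinct indices. Call these indices *retired*, and call the set $R_\pi$ of the other indices *active*. Define a random profile $P_\pi$ as follows.

- An active group $G_i$ submits $A_i$.
- A retired group $G_{i_u}$ submits
$$Z_{i_u}\cup\big\{c\in B:\ \sigma_c\setminus\{i_1,\dots,i_{u-1}\}=\{i_u\}\big\}.$$
- Voters outside $G$ vote as in $P$.

A retired group approves $c\in B$ only if $\sigma_c\cap R_\pi=\emptyset$. Define
$$T_t=\max_{\pi:\,|R_\pi|=t}\ \mathbb E\sum_{i\in R_\pi}y_{P_\pi}(A_i),$$
where the maximum is over nonrandom sequences. In particular $T_0=0$.

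For every realization, $P_\emptyset$ arises from $P$ by erosions within $G$, and the sets $A_i$ cover $A$. By Lemma 1,
$$y_P(A)\le T_L.\tag{4}$$

We now derive a recurrence for $T_t$. Fix $\pi$ with $R=R_\pi$ of size $t\ge1$, and fix $i\in R$. Put
$$Q=P_{(\pi,i)},\qquad D=\{c\in B:\sigma_c\cap R=\{i\}\}.$$
The profile $Q$ arises from $P_\pi$ when $G_i$ erodes from $A_i$ to $D\cup Z_i$. By Lemma 1,
$$y_{P_\pi}(A_i)\le y_Q(D\cup Z_i)+y_Q(B_i\setminus D).\tag{5}$$

*The kept candidates.* In $Q$, nobody outside $G_i$ approves a member of $D\cup Z_i$. So the induction hypothesis applies to $G_i$ in every realization. By (2), $|D|$ is binomial with parameters $|B|$ and $p_t$. Therefore
$$\mathbb E\,y_Q(D\cup Z_i)\le(h+1)F^{j-1}\,\mathbb E\binom{|D|}h=Mp_t^h.\tag{6}$$

*The dropped candidates.* For each $c\in B$, reveal $S_c=\sigma_c\cap(R\setminus\{i\})$. If $S_c$ is empty, also reveal all of $\sigma_c$. Call the revealed information $\mathcal F$.

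This information determines $Q$. The active ballots in $Q$ depend only on the sets $S_c$. The retired ballots in $Q$ contain, apart from anchors, only candidates with $S_c=\emptyset$, and for these $\sigma_c$ is known.

A candidate $c$ lies in $B_i\setminus D$ exactly when $S_c\neq\emptyset$ and $i\in\sigma_c$. By independence across candidates and (3), this has conditional probability $|S_c|/(t+b)$ given $\mathcal F$. Hence
$$\mathbb E\big[y_Q(B_i\setminus D)\mid\mathcal F\big]
=\sum_{c\in B}\frac{|S_c|}{t+b}\,y_Q(c)
=\frac1{t+b}\sum_{\ell\in R\setminus\{i\}}y_Q(B_\ell).$$
Since $B_\ell\subseteq A_\ell$, taking expectations gives
$$\mathbb E\,y_Q(B_i\setminus D)\le\frac{T_{t-1}}{t+b}.\tag{7}$$

Combining (5), (6) and (7), summing over $i\in R$, and maximizing over $\pi$, we obtain
$$T_t\le\frac{tM}{(t+b)^hH^h}+\frac t{t+b}\,T_{t-1}.\tag{8}$$

To solve this recurrence, let $u_t=(t+1)(t+2)\cdots(t+b)$. Then
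$$\frac{t\,u_t}{t+b}=u_{t-1},\qquad t\,u_t\le(t+b)^{b+1}=(t+b)^h.$$
Multiplying (8) by $u_t$ gives $u_tT_t\le MH^{-h}+u_{t-1}T_{t-1}$. Since $u_L\ge L^{h-1}$,
$$T_L\le\frac{LMH^{-h}}{u_L}\le ML^{2-h}H^{-h}=MF.$$
Together with (4), this completes the induction. ∎

### 3.3 Completing the proof

First, $n/q<k+1$. Otherwise $k+1$ groups of at least $q$ voters could submit distinct singletons, and all of these would have to be elected.

If $n/q<h+1$, the theorem holds. Otherwise, let $j\ge0$ be the largest integer with $hL^j+1\le n/q$. Then $L^j<k$.

Choose a set $A$ of $k$ candidates and a candidate $z\notin A$. Form a level-$j$ group with its anchors in $A$, and let it submit $A$. Let all remaining voters, of whom there are at least $q$, submit $\{z\}$.

Candidate $z$ is elected surely, so some member of $A$ always loses. Lemma 3 and (1) give
$$1\le y_P(A)\le 101\cdot10^{-458j}\,\frac{k^{100}}{100!}.$$
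Since $100!>10^{157}$, we get $10^{458j}\le10^{-154}k^{100}$. Raising both sides to the power $4/458$ yields
$$L^j\le10^{-1.34}k^{0.874}<k^{7/8}/20.$$
By the maximality of $j$,
$$n/q<hL^{j+1}+1=10^6L^j+1<10^5k^{7/8}.$$

For the statement about $\alpha$-JR, take $q=\lceil\alpha n/k\rceil$. This is at most $(\alpha+1)n/k$ when $n\ge k$. ∎

## 4. Deterministic rules: proof of Theorem B

Suppose $n\ge3q$. Partition the voters into groups $N_1,N_2,N_3$, each of size at least $q$. Fix a set $X$ of $k+1$ candidates.

Call a profile *covering* if its ballots are proper subsets of $X$ whose union is $X$. At a covering profile the committee is $X$ minus one candidate, the *loser*. This follows from weak efficiency, and it is automatic if $m=k+1$.

Between covering profiles, any gain for a voter gives her a strict superset of her approved winners. Moreover, if one covering profile erodes to another, all intermediate profiles are covering. So the proof of Lemma 1 gives:

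> If a group with common ballot $A$ can erode to a covering profile whose loser is outside $A$, then the loser is already outside $A$.

### 4.1 Safe sets

For $\emptyset\ne A\subsetneq X$, let $\ell_i(A)$ be the loser when $N_i$ submits $A$ and everyone else submits $X\setminus A$. Call $A$ *$i$-safe* if $\ell_i(A)\notin A$.

**Lemma 4.**

1. Every singleton is $i$-safe.
2. Suppose $A=A_1\cup\dots\cup A_r$, where each $A_u$ is $i$-safe and $\ell_i(A_u)\notin A$. Then $A$ is $i$-safe.
3. There is no partition of $X$ into nonempty sets $A_1,A_2,A_3$ such that each $A_i$ is $i$-safe.

*Proof.* Part 1 is Rep$(q)$ on a party-list profile.

For part 2, note that $A\ne X$. Suppose $\ell_i(A)\in A$, say $\ell_i(A)\in A_u$. Consider the covering profile in which $N_i$ submits $A$ and everyone else submits $X\setminus A_u$.

- The group $N_i$ can erode to $A_u$, producing the loser $\ell_i(A_u)\notin A$. So the loser lies outside $A$.
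- The other voters can erode to $X\setminus A$, producing the loser $\ell_i(A)\in A_u$. So the loser lies in $A_u\subseteq A$.

This is a contradiction.

For part 3, let each $N_i$ submit $A_i$. The loser lies in some $A_i$. If the voters outside $N_i$ all submitted $X\setminus A_i$, they could erode to this profile. Thus $\ell_i(A_i)\in A_i$, so $A_i$ is not $i$-safe. ∎

We show that these three properties are inconsistent.

### 4.2 Reduction to at most seven points

Partition $X$ into $s\ge3$ blocks, each safe for all three groups, with $s$ as small as possible. Such a partition exists by Lemma 4(1).

Regard the blocks as the points of a set $V$. Call $A\subseteq V$ $i$-safe if the union of its blocks is $i$-safe. In that case, let $\lambda_i(A)\in V\setminus A$ be the block containing the corresponding loser. Lemma 4 continues to hold with $V$ and $\lambda_i$ in place of $X$ and $\ell_i$.

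Let $\Gamma_i$ be the graph on $V$ with edges $\{v,\lambda_i(\{v\})\}$ for $v\in V$. It has two properties.

- Any $t$ points span at most $t$ edges.
- Every nonempty independent set is $i$-safe, by Lemma 4(2).

Lemma 4(3) excludes $s=3$. It also excludes $s=4$: then $\Gamma_1$ has a non-edge, which together with the two remaining singletons forms a forbidden partition. So $s\ge5$.

Every pair of points is an edge of some $\Gamma_i$. Otherwise the two blocks could be merged, contradicting the minimality of $s$. Thus $\binom s2\le3s$, and so $5\le s\le7$.

**Lemma 5.** For each $i$, some $i$-safe set has exactly $s-3$ points.

*Proof.* Omit the index $i$, and suppose there is no such set. Singletons are safe. So for some $a$ with $1\le a\le s-4$, there is a safe set $A$ of size $a$ but no safe set of size $a+1$. This implies:

$(*)$ Let $Y$ be a safe set of size $a$, and let $v\notin Y\cup\{\lambda(Y)\}$. Then every safe set $Z$ with $v\in Z\subseteq Y\cup\{v\}$ has $\lambda(Z)\in Y$.

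Indeed, otherwise Lemma 4(2) would make $Y\cup Z=Y\cup\{v\}$ a safe set of size $a+1$.

Put $E=V\setminus(A\cup\{\lambda(A)\})$, so that $|E|=s-a-1\ge3$. By $(*)$, we have $\lambda(\{v\})\in A$ for every $v\in E$. Hence $E$ is independent, and all its nonempty subsets are safe. It follows that
$$3\le|E|\le a\le s-4\le3.$$
So $A$ and $E$ are disjoint safe sets, both of size $a=3$.

Choose two points of $A\setminus\{\lambda(E)\}$. Together with $E$ they span at most five edges. Hence one of the six pairs between these two points and $E$ is a non-edge, say $\{u,v\}$ with $u\in A$ and $v\in E$. This pair is safe.

Applying $(*)$ to $A$ and $v$ gives $\lambda(\{u,v\})\in A$. Applying it to $E$ and $u$ gives $\lambda(\{u,v\})\in E$. This is a contradiction. ∎

### 4.3 Completing the proof

Take an $i$-safe set of $s-3$ points. The remaining three points must form a triangle in both of the other graphs. Otherwise they split into a safe pair for one of the other groups and a singleton for the third, contradicting Lemma 4(3).

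Taking $i=3$ and $i=2$, we see that $\Gamma_1$ shares at least three edges with each of $\Gamma_2$ and $\Gamma_3$. The three graphs cover all pairs, so
$$\binom s2\le s+(s-3)+(s-3)=3s-6.$$
This is false for $s=5,6,7$. ∎

## 5. A matching rule: proof of Theorem C

### 5.1 Rejecting one of three candidates

Identify a triple of candidates with $\mathbb Z_3$. A voter has *type $a$* if her ballot meets the triple in $\{a\}$ or $\{a,a+1\}$. A voter of type $a$ gives $2$ points to $a$, $1$ point to $a+1$, and $0$ points to $a+2$. Voters who approve none or all of the triple give no points.

The *loser* of the triple is its lowest-scoring candidate, with ties broken in a fixed order.

**Lemma 6.**

1. If a voter approves the loser, no misreport of hers produces a loser she disapproves.
2. If more than $n/3$ voters have type $a$, then $a$ is not the loser.

*Proof.* One ballot contributes at most $1$ to the score of $c$ minus the score of $c+1$. It contributes at most $2$ to the score of $c$ minus the score of $c+2$.

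A truthful voter who approves $c$ but not $c+1$ has type $c$ or $c-1$, and attains the first maximum. A truthful voter who approves $c$ but not $c+2$ has type $c$, and attains the second.

So truth-telling maximizes the score difference between every approved candidate and every disapproved one. An approved loser therefore stays below every disapproved candidate after any misreport. This proves part 1.

For part 2, let $n_a$ be the number of voters of type $a$. The score of $a$ is $2n_a+n_{a-1}$. It exceeds the score of $a-1$ by
$$2n_a-n_{a-1}-n_{a+1}\ge3n_a-n>0.\qquad∎$$

### 5.2 The rule

Let $r=m-k$. Since $m\le3k/2$, we have $3r\le m$. Fix an ordered list of $r$ disjoint triples. Given a profile, let $Z$ be the set of candidates whom nobody approves.

- If $|Z|\ge r$, reject the first $r$ members of $Z$ in a fixed order. No triple is active.
- If $|Z|<r$, call the first $r-|Z|$ triples disjoint from $Z$ *active*. Reject $Z$ and the loser of each active triple.

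There are enough triples in the second case, because at most $|Z|$ of them meet $Z$. Elect everyone who is not rejected. The rule is deterministic, anonymous, full and weakly efficient.

**Representation.** Suppose more than $n/3$ voters approve $c$ and approve no winner. Then $c$ is the loser of an active triple, whose other two members are elected. So all these voters have type $c$ in that triple. This contradicts Lemma 6(2).

**Strategyproofness.** Let a voter with true ballot $A$ misreport, changing the unapproved set from $Z$ to $Z'$. Then $Z\cap A=\emptyset$ and $Z'\setminus Z\subseteq A$.

Her truthful loss $\ell$ is the number of active triples whose loser she approves. If $|Z|\ge r$, then $\ell=0$ and she cannot gain. So assume $|Z|<r$, which gives $\ell\le r-|Z|$.

If $|Z'|\ge r$, then at least $r-|Z|\ge\ell$ of the rejected candidates lie in $Z'\setminus Z\subseteq A$. She does not gain.

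If $|Z'|<r$, put $d=|Z'\setminus Z|$. Adding one candidate to the unapproved set deactivates at most one triple and activates none. Comparing both $Z$ and $Z'$ with $Z\cup Z'$ shows that at most $d$ previously active triples become inactive.

By Lemma 6(1), she still loses an approved candidate in at least $\ell-d$ active triples. She also loses the $d$ candidates of $Z'\setminus Z$, which lie outside these triples. Her loss is therefore at least $\ell$. ∎

## 6. Pareto optimal rules: proof of Theorem D

Suppose $2q<n$. Partition the voters into $N_1,N_2,N_3$ with $|N_1|=|N_2|=q$ and $N_3\ne\emptyset$. Choose a set $B$ of $k-1$ candidates and two further candidates $a,e$. Consider three profiles.

| | $N_1$ | $N_2$ | $N_3$ |
|---|---|---|---|
| $P$ | $B\cup\{a\}$ | $B\cup\{e\}$ | $B$ |
| $P_1$ | $\{a\}$ | $B\cup\{e\}$ | $B$ |
| $P_2$ | $B\cup\{a\}$ | $\{e\}$ | $B$ |

At $P_1$, Pareto optimality confines the committee to $B\cup\{a,e\}$, and Rep$(q)$ elects $a$. A committee that omits some $c\in B$ is Pareto dominated by replacing $e$ with $c$. So the committee is surely $B\cup\{a\}$.

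Since $P_1$ arises from $P$ by an erosion of $N_1$, Lemma 1 gives $y_P(B\cup\{a\})=0$. Symmetrically, $P_2$ gives $y_P(B\cup\{e\})=0$. Thus $k+1$ candidates are elected at $P$, a contradiction. ∎

The constant $1/2$ is sharp for every $m$. AV with a fixed tie-breaking order is strategyproof [11], and it is Pareto optimal because it maximizes total utility. It also satisfies JR$(q)$ for $q>n/2$, since the common candidate of an unrepresented majority would have more approvals than every winner.

## 7. Consequences and remaining questions

Theorem A uses only Rep$(q)$. It therefore rules out constant and polylogarithmic quota relaxations of proportional and extended justified representation, and of the core. It also applies to ex-ante axioms such as strong unanimous fair share [3] and group resource proportionality [13], when each voter's entitlement $k/n$ is divided by $\alpha$. These axioms force a candidate with $\alpha n/k$ singleton supporters to have probability one. Relaxations that weaken the promised utility, rather than the quota, need not imply Rep$(q)$ and are not covered.

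Two quantitative questions remain.

1. For randomized rules without an efficiency assumption, the best factor lies between $\Omega(k^{1/8})$ and $O(k)$. Theorem A is asymptotic: its constant makes it informative only for very large $k$, and its exponent is not claimed to be optimal.
2. For deterministic, full, weakly efficient rules, the best factor is $\Theta(k)$ for every $m$, and the quota threshold is exactly $n/3$ when $m\le3k/2$. For larger $m$, the results here place it between $n/3$ and $n/2$.
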